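\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\gt}{\tilde{g}}
\newcommand{\ft}{\tilde{f}}
\newcommand{\delt}{\widetilde{\nabla}}

\title[Shrinking solitons asymptotic to products]{Rigidity of shrinking gradient Ricci solitons asymptotic to products}
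\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a shrinking gradient Ricci soliton which agrees to infinite order along an end with the product of a closed shrinking soliton and a Ricci-flat cone is isometric to that product near infinity. The soliton need not be complete, and the closed factor is arbitrary. The statement was known when this factor is a point, and for the round cylinders. As an application, we prove that a complete shrinking soliton is a finite quotient of the product of an Einstein manifold and a Euclidean space as soon as the divergence of its curvature tensor decays faster than every power along one end of bounded curvature.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{shrinking gradient Ricci soliton}, or \emph{shrinker}, is a Riemannian manifold $(M,g)$ together with a smooth function $f$ such that
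\begin{equation}\label{eq:shrinker}
\Rc(g)+\nabla\nabla f=\frac12 g.
\end{equation}
Completeness is not part of the definition. Shrinkers generate contracting self-similar solutions to the Ricci flow and serve as models for its finite-time singularities. The complete ones are classified only in dimensions two and three. In higher dimensions, much of the work on noncompact shrinkers has concerned their geometry at infinity; see, for example, Naber \cite{Naber} and Munteanu--Wang \cite{MW}.

There are two settings in which this geometry is known to determine the soliton, with no assumption away from a single end. Kotschwar--Wang \cite{KW1} proved that two shrinkers asymptotic to the same regular cone are isometric near infinity. They later proved \cite{KW2} that a shrinker which agrees to infinite order along an end with a round cylinder $S^m\times\RR^k$ is isometric to the cylinder on that end. Both theorems convert a problem at spatial infinity into one of backwards uniqueness, and both have counterparts for the mean curvature flow, due to Wang \cite{Wang1, Wang2}. Further developments of the method include \cite{DH}, \cite{Kcones} and \cite{Liu}.

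The round sphere is only one of many closed shrinkers. Every positive Einstein manifold is one after scaling, as is every Fano K\"ahler--Ricci soliton and every product of these. Each closed shrinker $N$ gives rise to generalized cylinders $N\times\RR^k$. Cylinders have been studied in connection with the uniqueness of tangent flows by Colding--Minicozzi \cite{CM} in the round case, and recently by Li \cite{Li} for all Einstein $N$. Those results concern complete solitons or closed flows. On a single end, the argument of \cite{KW2} relies on the explicit curvature of the round cylinder, and we know of no result for a closed factor of nonconstant curvature. This is the question we consider: \emph{if a shrinker agrees to infinite order along an end with a generalized cylinder over an arbitrary closed shrinker, must it be isometric to that cylinder near infinity?}

\subsection{Shrinkers asymptotic to products}

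We answer the question for a larger class of models, in which the Euclidean factor is replaced by a Ricci-flat cone and the product may be twisted. For a closed connected manifold $Y$, write $E_R=(R,\infty)\times Y$, and let $r$ be the coordinate on the first factor.

\begin{definition}\label{def:model}
A \emph{product end} is a pair
\[
g=dr^2+\gamma_1+r^2\gamma_2,\qquad f=\varphi+\frac{r^2}{4}
\]
on $E_0$, where $\gamma_1$, $\gamma_2$ and $\varphi$ are defined on $Y$ and have the following local form. The manifold $Y$ is covered by open sets $O_1\times O_2$ on which $(\gamma_1,\varphi)$ is pulled back from a shrinker on $O_1$, and $\gamma_2$ is pulled back from a metric on $O_2$ whose cone $C=((0,\infty)\times O_2,\,dr^2+r^2\gamma_2)$ is Ricci-flat. Either $O_i$ may be a point. We put $k=\dim C$.
\end{definition}

A product end satisfies \eqref{eq:shrinker}. The main examples are the products $N\times C$ of a closed shrinker with a Ricci-flat cone over a closed manifold, among them the ends of $N\times\RR^k$.

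Call a tensor field $T$ on $E_R$ \emph{negligible} if $|\nabla^mT|=O(r^{-l})$ as $r\to\infty$ for all $m$ and $l$, and \emph{tempered} if each $|\nabla^mT|$ grows at most polynomially. The norm and connection here are those of $g$. We borrow the following term from \cite{KW2}.

\begin{definition}
A Riemannian manifold $(M,\gt)$ is \emph{strongly asymptotic} to the product end $(E_0,g,f)$ along an open set $V\subset M$ if there is a diffeomorphism $\Phi:E_R\to V$, for some $R>0$, such that $\Phi^*\gt-g$ is negligible.
\end{definition}

Our main result follows. Nothing is assumed about $M\setminus V$, or about the asymptotics of the potential.

\begin{theorem}\label{thm:main}
Suppose that the shrinker $(M,\gt,\ft)$ is strongly asymptotic to a product end $(E_0,g,f)$ along $V$. Then there are $R'$ and $R''$, and a diffeomorphism $\Phi'$ of $E_{R'}$ onto an open subset of $V$ containing $\Phi(E_{R''})$, such that $\Phi'^*\gt=g$ and $\Phi'^*\ft-f$ is constant.
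\end{theorem}

The closed factor need not be Einstein, stable, or symmetric. Theorem \ref{thm:main} is thus new already for $\mathbb{CP}^2\times\RR$, for $S^2\times S^2\times\RR$, and for the product of the Koiso--Cao soliton with a line. For round cylinders it gives a different and much shorter proof of the result of \cite{KW2} near infinity. For complete solitons it has a global consequence.

\begin{corollary}\label{cor:complete}
Let $N$ be a closed shrinker and $C$ a $k$-dimensional Ricci-flat cone over a closed manifold. If a complete connected shrinker $M$ is strongly asymptotic to $N\times C$ along some end, then $C$ is flat and $M$ is a finite quotient of $\widetilde N\times\RR^k$, where $\widetilde N$ is the universal cover of $N$.
\end{corollary}

To see this, recall that shrinkers are real-analytic \cite{Ivey}. The holonomy group of the universal cover $\widetilde M$ therefore agrees with the local holonomy group at any point \cite[Section II.10]{KN}. By Theorem \ref{thm:main} and de Rham's theorem, $\widetilde M=M_1\times M_2$, where $M_1$ and $M_2$ contain open sets isometric to open subsets of $N$ and $C$. Complete simply connected analytic manifolds with isometric open subsets are isometric \cite[Section VI.6]{KN}, so $M_1=\widetilde N$. The factor $M_2$ is Ricci-flat, so it carries a function whose Hessian is half the metric, and is Euclidean \cite{Tashiro}. Finally, $\pi_1(M)$ is finite \cite{Wylie}.

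Theorem \ref{thm:main} also gives a rigidity statement in which no model is prescribed. Fern\'andez-L\'opez--Garc\'ia-R\'io \cite{FG} and Munteanu--Sesum \cite{MS} showed that a complete shrinker with $\dv\Rm\equiv0$ is a finite quotient of the product of an Einstein manifold and a Euclidean space. On an end of bounded curvature, it is enough that $\dv\Rm$ vanish to infinite order at infinity.

\begin{corollary}\label{cor:harmonic}
Let $(M,g,f)$ be a complete connected shrinker. Suppose that $M$ has an end on which $|\Rm|$ is bounded and $|\dv\Rm|=O(f^{-l})$ for every $l$. Then $M$ is a finite quotient of the product of a closed Einstein manifold and a Euclidean space.
\end{corollary}

We make no claim about solitons which approach a product at only a finite polynomial rate. The compactness of $Y$ is also used in an essential way.

\subsection{Overview of the proof of Theorem \ref{thm:main}}

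\subsubsection{Self-similar solutions}
Our problem can be interpreted through the idea of \cite{KW1} and \cite{Wang1} that the asymptotics of a shrinker are the terminal data of the flow it generates. Let $\Psi_\tau$, $0<\tau\le1$, be the diffeomorphisms generated by $-\tau^{-1}\nabla f$ with $\Psi_1=\Id$. Then $g(\tau)=\tau\Psi_\tau^*g$ solves the backwards Ricci flow, and $r\circ\Psi_\tau=r/\sqrt\tau$. If $h=\Phi^*\gt-g$ is negligible, then $h(\tau)=\tau\Psi_\tau^*h$ vanishes to infinite order at $\tau=0$. Moreover,
\begin{equation}\label{eq:selfsim}
(\partial_\tau+\Delta_L)h(\tau)=\Psi_\tau^*(\Box h+h),\qquad \Box=\Delta_L-\Lie_{\nabla f},
\end{equation}
where $\Delta_L$ is the Lichnerowicz Laplacian. In these terms, ours is a problem of backwards uniqueness on an exterior region with no boundary condition, of the kind first solved for the heat operator in \cite{ESS}.

\subsubsection{Removing the gauge}
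In \cite{KW1}, following \cite{Kbu}, the degeneracy of the Ricci flow is overcome by coupling parabolic inequalities for the curvature to ordinary differential inequalities for the metric. In our setting the curvature of $g(\tau)$ is of size $1/\tau$, so the couplings in such a system are of critical size and cannot simply be absorbed.

We keep the division into a PDE part and an ODE part, but choose the unknowns so that the linear terms need not be estimated. Out of the homothetic vector field $r\partial_r$ we build a differential operator $T_0$ which annihilates every Lie derivative of $g$. Its iterated commutators with the Laplacian of the cone vanish after four steps. The resulting four tensors satisfy a triangular system with quadratic errors. In geodesic coordinates from infinity, a gauge used for Einstein metrics by Biquard \cite{Biquard}, $h$ is recovered from $T_0h$ by integration.

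\subsubsection{The iteration}
After separation of variables, the system reduces to self-similar solutions of scalar backwards heat equations. We estimate these with weights which are themselves reciprocals of self-similar solutions. By self-similarity, the estimate can be proved at the single time $\tau=1$. (For another treatment of such problems at a fixed time, on conical ends, see \cite{Bernstein}.)

Passing from $h$ to $T_0h$ and back loses derivatives and powers of $r$. As in a Newton scheme, the quadratic nature of the errors pays for these losses. Each step improves the rate of decay of $h$ at the cost of a slightly smaller end, and the costs are summable.

\subsubsection{Structure of the paper}
In Section \ref{sec:reduction} we fix the gauge and reduce Theorem \ref{thm:main} to Theorem \ref{thm:bu}. The triangular system is derived in Section \ref{sec:system}, and the weighted estimate in Section \ref{sec:estimate}. We combine them in Section \ref{sec:proof}. Appendix \ref{app:harmonic} deduces Corollary \ref{cor:harmonic}.

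\section{Reduction to a normalized problem}\label{sec:reduction}

Fix a product end $(E_0,g,f)$. Norms, connections and Laplacians without a tilde are those of $g$. We cover $Y$ by finitely many product charts $y=(x,\theta)\in O_1\times O_2$. The frame $\partial_r$, $\partial_{x^i}$, $r^{-1}\partial_{\theta^a}$ is parallel along the radial lines. A tensor is negligible if and only if all coordinate derivatives of its components decay faster than every power of $r$.

We identify $V$ with $E_R$ by means of $\Phi$, and write
\[
h=\gt-g,\qquad \xi=\delt\ft-\nabla f .
\]
A \emph{neighborhood of infinity} is an open subset of $E_R$ containing some $E_{R'}$.

\begin{proposition}\label{prop:gauge}
After pulling back $(\gt,\ft)$ by a diffeomorphism between two neighborhoods of infinity, we may assume that
\begin{equation}\label{eq:gauge}
h\ \text{and}\ \xi\ \text{are negligible},\qquad h(\partial_r,\cdot)=0 .
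\end{equation}
\end{proposition}

Theorem \ref{thm:main} is therefore a consequence of the following statement.

\begin{theorem}\label{thm:bu}
If $(\gt,\ft)$ is a shrinker on $E_R$ satisfying \eqref{eq:gauge}, then $h$ and $\xi$ vanish on $E_{R'}$ for some $R'$.
\end{theorem}

\subsection{Proof of Proposition \ref{prop:gauge}}

\subsubsection{Aligning the soliton vector fields}
Regard the Ricci tensors as endomorphisms. Subtracting the two soliton equations gives
\begin{equation}\label{eq:xi}
\nabla\xi=(\nabla-\delt)(\delt\ft)+\Rc(g)-\Rc(\gt).
\end{equation}
The Hessian $\delt\delt\ft$ is bounded together with all its derivatives. So $\delt\ft$ is tempered, and $\nabla\xi$ is negligible.

Integrating along radial lines in the parallel frame, we find a radially parallel vector field $\xi_\infty$ such that $\xi-\xi_\infty$ is negligible. Then $\nabla\xi_\infty$ is negligible. Its components in this frame have the form $b_0(y)+b_1(y)/r$, so $\nabla\xi_\infty=0$.

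The flow $\phi_t$ of $\xi_\infty$ consists of isometries between neighborhoods of infinity which change $r$ by at most $|t||\xi_\infty|$. Since $\Rc(\xi_\infty)=0$, equation \eqref{eq:shrinker} gives $[\xi_\infty,\nabla f]=\xi_\infty/2$. Hence $\phi_t^*\nabla f=\nabla f+t\xi_\infty/2$. After pulling back $(\gt,\ft)$ by $\phi_{-2}$, both $h$ and $\xi$ are negligible.

\subsubsection{Geodesic coordinates from infinity}
For $y$ in a chart, we look for a $\gt$-geodesic of the form $s\mapsto(s,y)+z(s)$. The geodesic equation reads
\[
z''=-\frac2s\,(0,0,z^\theta)'+G_0(s,y,z,z')+G_1(s,y,z,z').
\]
Here $G_0$ comes from $g$, is $O(s(|z|^2+|z'|^2))$, and has derivatives of polynomial growth. The term $G_1$ comes from $h$ and decays faster than every power of $s$, with all its derivatives.

Fix $l\ge4$ and use the norm $\sup_{s\ge R_l}(s^l|z|+s^{l+1}|z'|)$. Integrating the equation twice from infinity turns it into a fixed point problem. The linear term contributes an operator of norm at most $2/l$. The other two terms contribute maps which are small in $C^1$ on the unit ball when $R_l$ is large. So there is a unique solution in that ball, and it depends smoothly on $y$ by the implicit function theorem. By uniqueness, the solutions for different $l$ and different charts agree for large $s$. Thus $z$ decays faster than every power of $s$, with all its derivatives in $s$ and $y$.

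It follows that $(s,y)\mapsto(s,y)+z(s)$ is a diffeomorphism between neighborhoods of infinity. Since $g$ and $\nabla f$ are tempered, $h$ and $\xi$ remain negligible after we pull back by it. The radial lines are now $\gt$-geodesics. So $\gt(\partial_r,\partial_r)$ is independent of $r$, and equals its limit $1$. By the Gauss lemma, $\gt(\partial_r,\partial_{y^i})$ is then also independent of $r$, and equals its limit $0$. This proves \eqref{eq:gauge}.\qed

\subsection{The equation for $h$}
For a one-form $\omega$, let $(D\omega)_{ij}=\nabla_i\omega_j+\nabla_j\omega_i$. The linearization of $-2\Rc$ is $h\mapsto\Delta_Lh-D(\dv h-\frac12d\tr h)$. Also,
\[
\Lie_{\delt\ft}\,\gt=\Lie_{\nabla f}g+\Lie_{\nabla f}h+D\xi^\flat+\Lie_\xi h.
\]
Subtracting the soliton equations, we obtain
\begin{equation}\label{eq:h}
\Box h+h=D\eta+\Qc,\qquad \eta=\xi^\flat+\dv h-\tfrac12d\tr h.
\end{equation}
Here $\Qc$ consists of $\Lie_\xi h$ and the Taylor remainder of the Ricci tensor. For each $m$ and all large $r$ it satisfies
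\begin{equation}\label{eq:quad}
|\nabla^m\Qc|\le C_m\sum_{i\le m+2}\left(|\nabla^ih|^2+|\nabla^i\xi|^2\right).
\end{equation}
By \eqref{eq:selfsim}, equation \eqref{eq:h} says that $h(\tau)$ solves the linearized backwards Ricci flow up to a Lie derivative and a quadratic error.

\section{A triangular system}\label{sec:system}

We now eliminate the term $D\eta$ from \eqref{eq:h}. All computations in this section are local and take place on $O_1\times C$.

\subsection{Commutation identities}
Let $Z=r\partial_r$, and let $\Pi$ be the projection of one-forms onto $T^*O_1$. Thus $\nabla Z=\Id-\Pi$ is parallel, and $\Rm(Z,\cdot,\cdot,\cdot)=0$. On covariant tensors, let $\Zc=\Lie_Z$, and let $\iota$ be contraction of the first index with $Z$.

The Lichnerowicz Laplacian splits as $\Delta_L=\Delta_1+\Delta_C$, where each summand acts only on the variables and indices of one factor. On functions $\Delta_L=\Delta$, and on one-forms $\Delta_L=\Delta-\Rc$. Since $\nabla f=\nabla\varphi+Z/2$, we have
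\begin{equation}\label{eq:split}
\Box=\Ac+\Delta_C-\tfrac12\Zc,\qquad \Ac=\Delta_1-\Lie_{\nabla\varphi}.
\end{equation}
Write $\dv_C$ for the divergence in the first index, with the trace taken over $TC$ only.

\begin{lemma}\label{lem:comm}
The following hold on functions, one-forms and symmetric two-tensors, whenever the operators are defined.
\begin{enumerate}
\item[(a)] $\Zc$ commutes with $d$, $D$, $\iota$ and $\Pi$, and $[\Delta_C,\Zc]=2\Delta_C$.
\item[(b)] $\Delta_C$ commutes with $d$, $D$, $\Pi$ and $\dv_C$, and $[\Delta_C,\iota]=2\dv_C$.
\item[(c)] $\Ac$ commutes with $d$, $D$, $\iota$, $\Pi$, $\Zc$ and $\Delta_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The flow of $Z$ dilates the factor $C$. It preserves $\nabla$, $Z$ and $\Pi$, and $\Delta_C$ is homogeneous of degree $-2$ with respect to it. This gives (a).

Put $S_{ijp}=\nabla_iR_{jp}+\nabla_jR_{ip}-\nabla_pR_{ij}$. On any Riemannian manifold, $\Delta_L$ commutes with $d$ and with the divergence of one-forms, and
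\begin{equation}\label{eq:LD}
(\Delta_LD\omega)_{ij}=(D\Delta_L\omega)_{ij}+2S_{ijp}\omega^p .
\end{equation}
On the Ricci-flat manifold $C$, the operator $\Delta_C$ therefore commutes with the symmetrized derivative and, by taking adjoints, with the divergence of symmetric two-tensors. It also commutes with $\Pi$ and with differentiation along $O_1$. Splitting each tensor according to the two factors gives the first part of (b). The formula for $[\Delta_C,\iota]$ follows from the product rule and the identities $\nabla Z=\Id-\Pi$ and $\Rm(Z,\cdot,\cdot,\cdot)=0$.

The operator $\Ac$ acts only along $O_1$, so it commutes with $\iota$, $\Pi$, $\Zc$ and $\Delta_C$. Since $\Lie_{\nabla f}g=g-2\Rc$, the Lie derivative of the connection along $\nabla f$ is $-S$. Hence
\[
(\Lie_{\nabla f}D\omega)_{ij}=(D\Lie_{\nabla f}\omega)_{ij}+2S_{ijp}\omega^p.
\]
With \eqref{eq:LD}, this shows that $\Box D=D\Box$, a known identity on solitons (cf.\ \cite{CM}). Also $\Box d=d\Box$. By \eqref{eq:split}, (a) and (b), $\Ac$ commutes with $d$ and $D$.
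\end{proof}

\subsection{Elements of the prolonged system}
On symmetric two-tensors, define
\begin{align*}
B&=(\Zc-2\Pi)\left[(\Zc-1)\iota-\tfrac12\,d\,\iota\iota\right],\\
T_0&=\Zc(\Zc-1)(\Zc-2)-DB,\qquad T_{i+1}=[\Delta_C,T_i].
\end{align*}
These are differential operators with tempered coefficients.

\begin{lemma}\label{lem:T}
We have $T_4=0$. For every $i\geq0$,
\[
T_iD=0\qquad\text{and}\qquad[\Box,T_i]=T_{i+1}+iT_i.
\]
\end{lemma}

\begin{proof}
Write $\Pi'=\Id-\Pi$. For a one-form $\omega$,
\[
\Zc\omega=\nabla_Z\omega+\Pi'\omega,\qquad d\iota\omega=(\nabla_{\cdot}\,\omega)(Z)+\Pi'\omega .
\]
Therefore
\[
\iota D\omega=(\Zc-2\Pi')\omega+d\iota\omega,\qquad \iota\iota D\omega=2(\Zc-1)\iota\omega .
\]
Since $\Pi\Pi'=0$, it follows that
\[
BD\omega=(\Zc-2\Pi)(\Zc-1)(\Zc-2\Pi')\omega=\Zc(\Zc-1)(\Zc-2)\omega.
\]
As $\Zc$ commutes with $D$, we get $T_0D=0$. As $\Delta_C$ commutes with $D$, we get $T_iD=0$ by induction.

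The derivation $[\Delta_C,\cdot\,]$ annihilates $d$, $D$ and $\Pi$, and its square annihilates $\Zc$ and $\iota$. Each monomial in $T_0$ contains at most three factors equal to $\Zc$ or $\iota$. So $T_4=0$.

Finally, Lemma \ref{lem:comm} gives $[\Ac,T_i]=0$ and $[\Zc,T_i]=-2iT_i$. The last identity now follows from \eqref{eq:split}.
\end{proof}

\begin{proposition}\label{prop:system}
Under the hypotheses of Theorem \ref{thm:bu}, the tensors $U_i=T_ih$ are negligible, $U_4=0$, and
\begin{equation}\label{eq:pde}
(\Box+1-i)U_i=U_{i+1}+T_i\Qc\qquad(0\le i\le3).
\end{equation}
The components of $h$ in the coordinates $(r,y)$ satisfy
\begin{equation}\label{eq:ode}
r^3\,\partial_r^3h=U_0 .
\end{equation}
\end{proposition}

\begin{proof}
To obtain \eqref{eq:pde}, apply $T_i$ to \eqref{eq:h} and use Lemma \ref{lem:T}. By \eqref{eq:gauge}, $\iota h=0$, so $Bh=0$. The only nonzero components of $h$ are those along $Y$, and $\Zc$ acts on these as $r\partial_r$. This gives \eqref{eq:ode}.
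\end{proof}

\section{A weighted estimate}\label{sec:estimate}

\subsection{Separation of variables}
Radial parallel transport identifies a symmetric two-tensor $U$ on $E_R$ with a family $U(r)$ of sections of a fixed Euclidean bundle over $Y$. Let $\|U\|_r$ be the norm of $U(r)$ in $L^2(Y,e^{-\varphi}d\mu_{\gamma_1+\gamma_2})$.

By \eqref{eq:shrinker}, $\Box+1=\Delta-\nabla_{\nabla f}+2\Rm$ on symmetric two-tensors, where $\Rm$ denotes the usual action of the curvature. Under our identification this becomes
\begin{equation}\label{eq:polar}
\Box+1=\partial_r^2-c(r)\partial_r-A_1-r^{-2}A_2,\qquad c(r)=\frac r2-\frac{k-1}{r}.
\end{equation}
Here $-A_1$ is the drift Laplacian along $O_1$ plus twice the curvature action of $O_1$. Similarly, $-A_2$ is the connection Laplacian along $O_2$ plus twice the curvature action of $C$, both taken at $r=1$.

The operators $A_1$ and $A_2$ are independent of $r$, symmetric and bounded below. They commute because they act on different factors, and their sum is elliptic on the closed manifold $Y$. Hence they have a common orthonormal basis of smooth eigensections. Fix $a\ge k$ such that $A_1,A_2\ge-a$.

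For $i\ge0$, each coefficient $v(r)$ of $U$ in this basis is related to the corresponding coefficient $F(r)$ of $(\Box+1-i)U$ by
\begin{equation}\label{eq:mode}
v''-cv'-qv=F,\qquad q=\lambda+\frac{\mu}{r^2},\qquad \lambda,\mu\ge-a .
\end{equation}
We call such a function $q$ \emph{admissible}. In terms of $u=\tau^{-\lambda}v(r/\sqrt\tau)$, equation \eqref{eq:mode} is the backwards heat equation
\[
\Big(\partial_\tau+\partial_r^2+\frac{k-1}r\partial_r-\frac{\mu}{r^2}\Big)u=\tau^{-\lambda-1}F(r/\sqrt\tau).
\]
Rapid decay of $v$ means that $u$ vanishes to infinite order at $\tau=0$. We will compare $u$ with the positive self-similar solutions of the homogeneous equation which stay bounded as $\tau\to0$. Their profiles have the form $\exp(-\int p)$, where $p$ solves a Riccati equation.

\subsection{The model solutions}
Put $R_*=12\sqrt a$. For $r\ge R_*$ we have
\begin{equation}\label{eq:c}
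\frac r4\le c\le\frac r2,\qquad c-\frac{24a}{r}\ge\frac r{12},\qquad \frac a{r^2}\le1 .
\end{equation}
For admissible $q$, define
\[
\Res_q[p]=p^2+cp-q-p'.
\]

\begin{lemma}\label{lem:riccati}
There is a solution $p_q$ of $\Res_q[p_q]=0$ on $[R_*,\infty)$ such that
\begin{equation}\label{eq:barriers}
-\frac{12a}{r}\le p_q\le\frac{4(|\lambda|+|\mu|)}{r}.
\end{equation}
If $p$ is any bounded $C^1$ function with $p\ge-12a/r$, then
\begin{equation}\label{eq:compare}
p(r)-p_q(r)=\int_r^\infty\exp\Big(-\int_r^s(c+p+p_q)\Big)\Res_q[p](s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $p_-$ and $p_+$ be the lower and upper bounds in \eqref{eq:barriers}. Since $-2a\le q\le|\lambda|+|\mu|$, the inequalities \eqref{eq:c} give
\[
\Res_q[p_-]\le\frac{144a^2}{r^2}-3a+2a\le0,\qquad \Res_q[p_+]\ge0 .
\]
So the solution which vanishes at $r=s$ stays between $p_-$ and $p_+$ on $[R_*,s]$. Let $p_q$ be a subsequential limit of these solutions as $s\to\infty$.

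For \eqref{eq:compare}, integrate the identity
\[
(p-p_q)'=(c+p+p_q)(p-p_q)-\Res_q[p].
\]
There is no contribution from infinity, since $c+p+p_q\ge r/12$.
\end{proof}

\subsection{A sequence of weights}
Let $\kappa=21/20$. For $j\ge0$ and $r\ge R\ge R_*$, set
\[
\alpha_j=3\kappa^j,\qquad q_j=\alpha_j-\frac a{r^2},\qquad p_j=p_{q_j},\qquad w_{j,R}(r)=\exp\int_R^rp_j .
\]

\begin{lemma}\label{lem:weights}
The function $w_{j,R}$ is increasing, and it satisfies
\begin{gather}
(r/R)^{\sqrt{\alpha_j}/4}\le w_{j,R}(r)\le(r/R)^{4(\alpha_j+a)},\label{eq:wsize}\\
w_{j,R}^{\sqrt\kappa}\le w_{j+1,R}\le w_{j,R}^{\kappa^2}.\label{eq:wratio}
\end{gather}
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_j\ge3$. By \eqref{eq:c},
\[
\Res_{q_j}\Big[\frac{\alpha}{2(r+\sqrt\alpha)}\Big]\le\frac\alpha4+\frac\alpha4-(\alpha-1)+\frac12\le0,\qquad \Res_{q_j}[\sqrt\alpha]\ge0 .
\]
So \eqref{eq:compare} gives
\[
\frac{\sqrt\alpha}{4r}\le\frac{\alpha}{2(r+\sqrt\alpha)}\le p_j\le\sqrt\alpha .
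\]
Together with \eqref{eq:barriers}, this proves the monotonicity and \eqref{eq:wsize}.

For a constant $\vartheta>0$, we have $\Res_{q_i}[\vartheta p_j]=\vartheta(\vartheta-1)p_j^2+\vartheta q_j-q_i$. Hence
\[
\Res_{q_{j+1}}[\kappa^2p_j]\ge\kappa(\kappa-1)\alpha_j-(\kappa^2-1)\ge0 .
\]
With $\vartheta=\kappa^{-1/2}$, the bound $p_{j+1}^2\le\alpha_{j+1}$ gives
\[
\Res_{q_j}[\vartheta p_{j+1}]\ge\vartheta^2\alpha_{j+1}-\alpha_j=0 .
\]
By \eqref{eq:compare}, $\sqrt\kappa\,p_j\le p_{j+1}\le\kappa^2p_j$. This is \eqref{eq:wratio}.
\end{proof}

\subsection{The weighted inequality}
The point of the next estimate is that it is uniform in both the weight and the eigenvalues.

\begin{lemma}\label{lem:scalar}
Let $q$ be admissible and $R\ge R_*$. Suppose that $v$ solves \eqref{eq:mode} on $[R,\infty)$, and that $v$, $v'$ and $F$ decay faster than every power of $r$. Then, for every $j$, the weight $w=w_{j,R}$ satisfies
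\[
\sup_{r\ge R}w|v|\le|v(R)|+\int_R^\infty s\,w(s)|F(s)|\,ds .
\]
\end{lemma}

\begin{proof}
Let $\zeta=v'+p_qv$. The Riccati equation shows that $\zeta'-(c+p_q)\zeta=F$. Since $c+p_q\ge0$ and $\zeta\to0$, we have $|\zeta(r)|\le\int_r^\infty|F|$. As $w$ is increasing,
\begin{equation}\label{eq:zeta}
\int_R^\infty w|\zeta|\,dr\le\int_R^\infty s\,w|F|\,ds .
\end{equation}

Next, the function
\[
\Res_q[p_j]=q_j-q=\alpha_j-\lambda-\frac{a+\mu}{r^2}
\]
is nondecreasing. By \eqref{eq:compare}, $p_j-p_q$ has the sign of $I(r)=\int_r^\infty\rho\,(q_j-q)\,ds$, where $\rho$ is a fixed positive function. The function $I$ is first nondecreasing and then nonincreasing (either stage may be absent), and it tends to zero. So there is $r_*\in[R,\infty]$ such that $p_j\le p_q$ on $[R,r_*)$ and $p_j\ge p_q$ on $(r_*,\infty)$.

Now $(wv)'=(p_j-p_q)wv+w\zeta$. On $[R,r_*)$ this gives $|wv|'\le w|\zeta|$ almost everywhere, and we integrate from $R$. On $(r_*,\infty)$ it gives $|wv|'\ge-w|\zeta|$, and we integrate from infinity, where $wv\to0$ by \eqref{eq:wsize}. In both cases the claim follows from \eqref{eq:zeta}.
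\end{proof}

\begin{proposition}\label{prop:estimate}
Let $U$ be a negligible symmetric two-tensor which is smooth for $r\geq R$, where $R\ge R_*$. For all $i,j\ge0$,
\[
\sup_{r\ge R}w_{j,R}\|U\|_r\le\|U\|_R+\sup_{r\ge R}r^3w_{j,R}\|(\Box+1-i)U\|_r .
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:scalar} to each coefficient of $U$. Then take the $\ell^2$ norm, and use Minkowski's inequality and the bound $\int_R^\infty s^{-2}ds\le1$.
\end{proof}

\section{Proof of uniqueness}\label{sec:proof}

We now prove Theorem \ref{thm:bu}. Since $h$ is negligible, \eqref{eq:wsize} allows us to fix $R_0\ge R_*$ so large that the results of Sections \ref{sec:reduction} and \ref{sec:system} hold for $r\ge R_0$, and that the statement
\begin{equation}\tag{$H_{j,R}$}
\|h\|_r\le w_{j,R}(r)^{-1}\quad\text{for all } r\ge R
\end{equation}
holds with $j=0$ and $R=R_0$. Below, $C$ denotes constants which may depend on the two solitons and on $R_0$, but \emph{not on $j$ or $R$}.

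\subsection{Improvement of decay}

\begin{claim}\label{cl:step}
There is a constant $C_*\ge1$ such that, for all $j\ge0$ and $R\ge R_0$, the statement $(H_{j,R})$ implies
\[
\|h\|_r\le C_*\,w_{j+1,R}(r)^{-1}\quad\text{for all }r\ge R.
\]
\end{claim}

\begin{proof}
We write $w_i=w_{i,R}$ and work on $\{r\ge R\}$.

We first estimate the quadratic error. Since $w_j$ is increasing, $\|h\|_s\le w_j(r)^{-1}$ for $s\in[r,r+1]$. On the fixed manifold $[0,1]\times Y$, the interpolation and Sobolev inequalities give, for each $m$, an integer $m'$ such that
\[
\|\cdot\|_{C^m}\le C_m\|\cdot\|_{L^2}^{9/10}\,\|\cdot\|_{C^{m'}}^{1/10}.
\]
Apply this to $h$ on $[r,r+1]\times Y$. The last factor decays faster than every power of $r$, because $h$ is negligible. Thus, for all $m$ and $l$,
\begin{equation}\label{eq:hpoint}
|\nabla^mh|\le C_{m,l}\,r^{-l}w_j^{-9/10}.
\end{equation}

Each term on the right side of \eqref{eq:xi} is the product of a tempered tensor and a derivative of $h$ of order at most two. So $\nabla\xi$ also satisfies \eqref{eq:hpoint}. Integrating radially from infinity, and using again that $w_j$ increases, we see that $\xi$ does too.

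The operators $T_i$ have tempered coefficients, so \eqref{eq:quad} yields
\begin{equation}\label{eq:source}
r^3\|T_i\Qc\|_r\le Cw_j^{-9/5}\le Cw_{j+5}^{-1}\qquad(0\le i\le3).
\end{equation}
The second inequality follows from \eqref{eq:wratio}, since $\kappa^{10}<9/5$.

Next we note that powers of $r$ can be gained by lowering the index of the weight. Let $\vartheta=\kappa^{-1/2}$. By \eqref{eq:wratio}, for any $\nu\geq0$,
\[
r^3w_\nu\|U_i\|_r\le\big(r^3\|U_i\|_r^{1-\vartheta}\big)\big(w_{\nu+1}\|U_i\|_r\big)^\vartheta.
\]
The first factor on the right is bounded, since $U_i$ is negligible. Therefore
\begin{equation}\label{eq:trade}
w_{\nu+1}\|U_i\|_r\le C\quad\Longrightarrow\quad r^3w_\nu\|U_i\|_r\le C',
\end{equation}
where $C'$ depends only on $C$ and $U_i$.

We now solve the system \eqref{eq:pde} from the top down. The boundary terms $\|U_i\|_R$ are bounded independently of $R$. Since $U_4=0$, Proposition \ref{prop:estimate} and \eqref{eq:source} give $w_{j+5}\|U_3\|_r\le C$. By \eqref{eq:trade} and \eqref{eq:source}, the right side of the equation for $U_2$ has norm at most $Cr^{-3}w_{j+4}^{-1}$. So $w_{j+4}\|U_2\|_r\le C$. In the same way,
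\[
w_{j+3}\|U_1\|_r\le C,\qquad w_{j+2}\|U_0\|_r\le C .
\]
One more application of \eqref{eq:trade} gives $\|U_0\|_r\le Cr^{-3}w_{j+1}^{-1}$.

Finally, by \eqref{eq:ode}, the coordinate components of $h$ satisfy
\[
h(r)=-\frac12\int_r^\infty(s-r)^2s^{-3}U_0(s)\,ds.
\]
At radius $s\ge1$, the coordinate components of a two-tensor are bounded by $Cs^2$ times its norm, and its norm is bounded by $C$ times its components. Hence
\[
\|h\|_r\le C\int_r^\infty s\|U_0\|_s\,ds\le C\,w_{j+1}(r)^{-1}\int_r^\infty s^{-2}\,ds ,
\]
and the claim follows.
\end{proof}

\subsection{The vanishing of $h$ and $\xi$}
Define
\[
R_{j+1}=R_j\,C_*^{4/\sqrt{\alpha_{j+1}}}.
\]
By \eqref{eq:wsize}, for $r\ge R_{j+1}$,
\[
w_{j+1,R_j}(r)=w_{j+1,R_j}(R_{j+1})\,w_{j+1,R_{j+1}}(r)\ge C_*\,w_{j+1,R_{j+1}}(r).
\]
Claim \ref{cl:step} therefore shows that $(H_{j,R_j})$ implies $(H_{j+1,R_{j+1}})$. So $(H_{j,R_j})$ holds for every $j$.

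Since $\sum_j\alpha_j^{-1/2}<\infty$, the radii $R_j$ increase to a finite limit $R_\infty$. For $r>R_\infty$, \eqref{eq:wsize} gives
\[
\|h\|_r\le(R_\infty/r)^{\sqrt{\alpha_j}/4}\longrightarrow0\quad\text{as }j\to\infty .
\]
Thus $h=0$ on $E_{R_\infty}$. By \eqref{eq:xi}, $\xi$ is parallel there. It is also negligible, so it vanishes. This proves Theorem \ref{thm:bu}, and with it Theorem \ref{thm:main}.\qed

\appendix
\section{Ends with asymptotically harmonic curvature}\label{app:harmonic}

Here we prove Corollary \ref{cor:harmonic}. In this appendix $(M,g,f)$ denotes the soliton in that statement, normalized so that its scalar curvature $R$ satisfies $R+|\nabla f|^2=f$. The function $f$ is proper \cite{CaoZhou}, and $R$ is bounded on the given end. So we may pass to a smaller end $V$ which is a component of a superlevel set of $f$ without critical points. We will show that $g$ is strongly asymptotic to a product end along $V$.

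Shi's local estimates \cite{Shi}, applied to the self-similar flow, bound every derivative of $\Rm$ on $V$ outside a compact set. Write $T\approx T'$ if $T-T'$ and all its covariant derivatives are $O(f^{-l})$ on $V$ for every $l$. For tensors whose derivatives have polynomial growth, it suffices to check the decay of $|T-T'|$, by interpolation along geodesics. In particular, $\dv\Rm\approx0$.

\subsection{The Ricci tensor}

\begin{lemma}\label{lem:ricci}
Outside a compact set there is an orthogonal projection $\Pi$ of $TV$ such that $\Rc\approx\Pi/2$, $\nabla\Pi\approx0$ and $\Pi\nabla f\approx0$.
\end{lemma}

\begin{proof}
By the second Bianchi identity, $\nabla_iR_{jp}\approx\nabla_jR_{ip}$. Taking a trace gives $\nabla R\approx0$. On any shrinker $2\Rc(\nabla f)=\nabla R$, so $\Rc(\nabla f)\approx0$. Differentiating this and using \eqref{eq:shrinker}, we find
\[
\nabla_{\nabla f}\Rc\approx-P,\qquad P=\tfrac12\Rc-\Rc^2 .
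\]
Its trace shows that $\tr P\approx0$.

If $\psi$ is a polynomial with $\tr\psi(\Rc)\approx0$, then differentiation along $\nabla f$ gives $\tr(\psi'(\Rc)P)\approx0$. The choice $\psi(t)=t/2-t^2$ yields $\tr(\Rc P)\approx0$. The choice $\psi(t)=t^2/2-t^3$ then yields $\tr(\Rc^2P)\approx0$. Hence $|P|^2\approx0$, and so $P\approx0$.

Let $\Pi$ be the spectral projection of $\Rc$ for the eigenvalues near $1/2$. It is smooth with bounded derivatives outside a compact set, and $\Rc\approx\Pi/2$. Consequently $\Pi\nabla f\approx0$, and $\nabla\Pi$ is totally symmetric up to a term $\approx0$.

Since $\Pi^2=\Pi$, we have $\langle(\nabla_{X_1}\Pi)X_2,X_3\rangle=0$ when $X_2$ and $X_3$ both lie in the image of $\Pi$, or both lie in its kernel. Among three vectors, each in the image or in the kernel, two are of the same kind. So $\nabla\Pi\approx0$.
\end{proof}

\subsection{The limiting product}
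Let $m$ be the rank of $\Pi$, and put $k=\dim M-m$ and $\Pi'=\Id-\Pi$. Then $R\approx m/2$. The function $r=2\sqrt{f-m/2}$ therefore satisfies
\begin{equation}\label{eq:hessr}
|\nabla r|^2\approx1,\qquad \nabla\nabla r\approx\frac1r\,(\Pi'-dr\otimes dr).
\end{equation}
Use the flow of $\partial_r=\nabla r/|\nabla r|^2$ to identify $V$, outside a compact set, with a half-cylinder $(r_0,\infty)\times Y$. Here $Y$ is a closed connected level set.

By \eqref{eq:hessr}, $\Lie_{\partial_r}g$ and all its covariant derivatives are $O(1/r)$. Integrating in $r$, we see by induction that the components of $g$ and $g^{-1}$ in coordinates $(r,y)$ have derivatives of polynomial growth. Hence $T\approx0$ if and only if all coordinate derivatives of $T$ decay faster than every power of $r$.

From \eqref{eq:hessr} and Lemma \ref{lem:ricci}, the Lie derivatives along $\partial_r$ of the three tensors
\[
\Pi,\qquad g(\Pi\cdot,\Pi\cdot),\qquad r^{-2}\big(g(\Pi'\cdot,\Pi'\cdot)-dr\otimes dr\big)
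\]
are all $\approx0$. So these tensors agree, up to terms $\approx0$, with tensors $\bar\Pi$, $\gamma_1$ and $\gamma_2$ which are independent of $r$. The limits are tensors on $Y$, and
\[
g\approx\bar g=dr^2+\gamma_1+r^2\gamma_2 .
\]
The form $\gamma_1$ vanishes on the kernel of $\bar\Pi$, and $\gamma_2$ vanishes on its image. The tensor $\bar g$ is nondegenerate, because $\partial_r\log\det g\approx2(k-1)/r$.

By Lemma \ref{lem:ricci}, $\bar\nabla\bar\Pi\approx0$ and $\Rc(\bar g)\approx\bar\Pi/2$. The components of $\bar\nabla\bar\Pi$ and of $\Rc(\bar g)-\bar\Pi/2$ are Laurent polynomials in $r$, so they vanish identically. Thus $\bar g$ is locally the product of an Einstein metric with constant $1/2$ and a Ricci-flat cone. In other words, $(\bar g,r^2/4)$ is a product end, and $g$ is strongly asymptotic to it.

By Theorem \ref{thm:main}, $\Rc(g)$ is parallel on an open set, with eigenvalues in $\{0,1/2\}$. By analyticity, the same holds on all of $M$. The universal cover of $M$ therefore splits as the product of a closed Einstein manifold and a Ricci-flat manifold. As in the proof of Corollary \ref{cor:complete}, the second factor is Euclidean and the cover is finite.\qed

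\end{document}
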